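\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Pres}{\operatorname{Pr}}
\newcommand{\D}{\mathrm D}

\begin{document}

\title{Pressure metrics for relatively Anosov representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct analytic pressure forms on deformation spaces of relatively Anosov representations of an arbitrary relatively hyperbolic group, for every positive linear functional. We compute their null spaces at all reductive representations and decide when they give path metrics. On a cusped Hitchin component, every positive functional gives a path metric, and we list those which give Riemannian metrics. An example shows that analyticity requires a hypothesis at the cusps.
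\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper constructs pressure forms on deformation spaces of relatively Anosov representations and determines their degenerate directions. Bray, Canary, Kao and Martone \cite{BCKM} did this for torsion-free geometrically finite Fuchsian groups and three length functions. They obtained a Riemannian metric from the first fundamental weight on spaces of irreducible, generic, projective Anosov representations. They obtained another from the first simple root on the Hitchin component of a lattice, and they studied the path metric associated to the Hilbert length. We allow any relatively hyperbolic group, any semisimple target and any positive length function, and we make no genericity assumption.

There are two main difficulties. The Markov codings used in \cite{BCKM} are special to surfaces, and for general relatively Anosov groups the entropy was only known to be a $C^1$ function of the linear functional \cite{KOZ,RW}. We extract a suitable coding from an automaton of Dussaule \cite{Dussaule}. The other difficulty is that the known proofs of non-degeneracy use either generic elements or special properties of the functional or of the root system. We replace them by a residue computation and a dimension count.

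\smallskip

We turn to the statements. Throughout, $(\Gamma,\mathcal P)$ is a finitely generated, non-elementary, relatively hyperbolic group with Bowditch boundary $\partial\Gamma$. The collection $\mathcal P$ may be empty. The group $\mathsf G$ is connected and semisimple, with trivial center and no compact factors, $\mathfrak a$ is a Cartan subspace of its Lie algebra $\mathfrak g$, and $\theta$ is a non-empty symmetric set of simple restricted roots. Let $\kappa$ and $\nu$ be the Cartan and Jordan projections, and let $\mathfrak a_\theta^*\subset\mathfrak a^*$ be the span of the fundamental weights $\omega_\alpha$, $\alpha\in\theta$.

Let $\rho:\Gamma\to\mathsf G$ be relatively $P_\theta$-Anosov. We call $\phi\in\mathfrak a_\theta^*$ \emph{positive} for $\rho$ if it is positive on the non-zero vectors of the $\theta$-Benoist limit cone of $\rho$. Put $\ell^\phi_\gamma(\rho)=\phi(\nu(\rho(\gamma)))$, and let $R_T(\rho)$ be the set of conjugacy classes of hyperbolic elements with $\ell^\phi_\gamma(\rho)\le T$. The entropy, the intersection and the renormalized intersection are
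$$h^\phi(\rho)=\lim_{T\to\infty}\frac{\log\#R_T(\rho)}{T},\qquad
I^\phi(\rho,\eta)=\lim_{T\to\infty}\frac1{\#R_T(\rho)}\sum_{[\gamma]\in R_T(\rho)}\frac{\ell^\phi_\gamma(\eta)}{\ell^\phi_\gamma(\rho)},$$
and $J^\phi(\rho,\eta)=h^\phi(\eta)I^\phi(\rho,\eta)/h^\phi(\rho)$.

We work with analytic families of relatively $P_\theta$-Anosov representations, parametrized by a real analytic manifold $W$, and we write $\rho\in W$ for a member of the family. We assume that the family is \emph{cusp-bounded}, a growth condition defined in Section \ref{s:anosov}. It holds if $\mathcal P$ is empty, or if the conjugacy class of $\rho|_P$ is locally constant for each $P\in\mathcal P$. It also holds for all analytic families of torsion-free geometrically finite subgroups of $\mathsf{PSL}(2,\C)$ with the same parabolic elements, even if the cusp shapes vary.

\begin{theorem}\label{analytic}
Let $W$ be a cusp-bounded family and let $\phi$ be positive for every $\rho\in W$. Then the limits above exist, $h^\phi$ is analytic on $W$, and $I^\phi$ and $J^\phi$ are analytic on $W\times W$. These functions are also jointly analytic in the representations and $\phi$. Moreover, $J^\phi(\rho,\eta)\ge1$, with equality if and only if $h^\phi(\rho)\ell_\gamma^\phi(\rho)=h^\phi(\eta)\ell^\phi_\gamma(\eta)$ for all $\gamma\in\Gamma$.
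\end{theorem}

So the \emph{pressure form} $\PP^\phi|_{T_\rho W}=\mathrm{Hess}\,J^\phi(\rho,\cdot)$ is analytic and non-negative. It is defined by lengths alone, so it is invariant under every automorphism of $(\Gamma,\mathcal P)$ which preserves $W$.

A vector $\vec v\in T_\rho W$ determines a cocycle $u_{\vec v}(\gamma)=(\D_{\vec v}\rho(\gamma))\rho(\gamma)^{-1}\in\mathfrak g$. Extend $\phi$ to $\hat\phi\in\mathfrak g^*$ by zero on the Killing-orthogonal complement of $\mathfrak a$. Let $\xi$ be the limit map of $\rho$. For distinct $x,y\in\partial\Gamma$, choose $g\in\mathsf G$ taking the standard transverse pair of flags to $(\xi(x),\xi(y))$, and set
$$\phi_{x,y}=\hat\phi\circ\Ad(g^{-1}),\qquad \mathfrak n^\phi_\rho=\bigcap_{x\ne y}\ker\phi_{x,y}.$$
Then $\mathfrak n^\phi_\rho$ is a proper $\Ad\rho(\Gamma)$-invariant subspace of $\mathfrak g$. Our main result says that it accounts for all degeneracy.

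\begin{theorem}\label{null}
Let $W$ and $\phi$ be as in Theorem \ref{analytic}, and let $\vec v\in T_\rho W$.
\begin{enumerate}
\item $\PP^\phi(\vec v,\vec v)=0$ if and only if $\D_{\vec v}\ell^\phi_\gamma=0$ for all $\gamma\in\Gamma$.
\item If the Zariski closure of $\rho(\Gamma)$ is reductive, then $\PP^\phi(\vec v,\vec v)=0$ if and only if $u_{\vec v}$ is cohomologous to a cocycle with values in $\mathfrak n_\rho^\phi$.
\end{enumerate}
\end{theorem}

We do not give a cohomological description at non-reductive representations, but every point of a character variety has a reductive representative.

\begin{corollary}\label{riemannian}
Let $W$ and $\phi$ be as in Theorem \ref{analytic}, and suppose that $\vec v\mapsto[u_{\vec v}]\in H^1(\Gamma,\mathfrak g)$ is injective on each tangent space. Then $\PP^\phi$ is an analytic Riemannian metric on $W$ in each of the following cases.
\begin{enumerate}
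\item $\mathsf G=\mathsf{PSL}(d,\R)$, $\phi=\omega_1$, and every $\rho\in W$ is irreducible.
\item $\mathsf G$ is simple, $\phi$ is arbitrary, and every $\rho\in W$ is Zariski dense.
\end{enumerate}
\end{corollary}

Case (1) extends \cite[Thm.~1.6]{BCKM} to all relatively hyperbolic groups and removes its genericity hypothesis. It removes the corresponding hypothesis of \cite[Thm.~1.4]{BCLS} as well. In case (2), $\mathsf G$ need not be split.

Even where it degenerates, the pressure form is uniformly comparable to a form built from finitely many lengths.

\begin{theorem}\label{path}
Let $W$ and $\phi$ be as in Theorem \ref{analytic}. For each compact $W'\subset W$ there are $\gamma_1,\dots,\gamma_k\in\Gamma$ and $C\ge1$ so that
$$C^{-1}\,\PP^\phi(\vec v,\vec v)\le\sum_{i=1}^k\big(\D_{\vec v}(h^\phi\ell^\phi_{\gamma_i})\big)^2\le C\,\PP^\phi(\vec v,\vec v)$$
for all $\vec v$ based in $W'$. If $W$ is connected, the path pseudo-metric of $\PP^\phi$ is a metric if and only if $W$ contains no non-constant analytic arc along which every $\ell_\gamma^\phi$ is constant. In that case it induces the topology of $W$.
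\end{theorem}

Now let $\Gamma$ be a torsion-free, geometrically finite Fuchsian group and let $\mathcal H_d(\Gamma)$ be its Hitchin component. Let $\Delta$ be the set of non-zero, non-negative linear combinations of the simple roots of $\mathsf{PSL}(d,\R)$. For $1\le e\le d-1$, define $q_e\in\mathfrak a\subset\R^d$ by
$$q_e(i)=\sum_{j=0}^e(-1)^j\binom ej\binom{e+j}j\binom{i-1}j\Big/\binom{d-1}j\qquad(1\le i\le d).$$

\begin{theorem}\label{hitchin}
For every $\phi\in\Delta$, the form $\PP^\phi$ gives a mapping class group invariant path metric on $\mathcal H_d(\Gamma)$ which induces the usual topology. It is Riemannian on all of $\mathcal H_d(\Gamma)$ if and only if $\phi(q_e)\ne0$ for $2\le e\le d-1$. In particular, the first simple root gives an analytic Riemannian metric whether or not $\Gamma$ is a lattice.
\end{theorem}

Proposition \ref{blocks} gives the null space at every point of $\mathcal H_d(\Gamma)$. Finally, the hypothesis at the cusps cannot be dropped, even for Fuchsian groups.

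\begin{theorem}\label{example}
There is an analytic family $\rho_t:\Z*\Z\to\mathsf{SO}_0(4,1)$ of faithful geometrically finite representations, all with the same parabolic elements, whose entropy is not $C^3$ near $t=0$.
\end{theorem}

In particular, the analyticity statement \cite[Thm.~3.1]{BCKM} has to be read with such a hypothesis in force.

\subsection*{Historical remarks}
McMullen \cite{McMullen} expressed the Weil--Petersson metric as a pressure form. Bridgeman, Canary, Labourie and Sambarino \cite{BCLS,BCLS2} built pressure metrics for Anosov representations of hyperbolic groups. Cusps were treated for quasifuchsian groups in \cite{BCK} and in higher rank in \cite{BCKM}. Reyes and Wang \cite{RW} and Kim, Oh and Zimmer \cite{KOZ} proved that the hypersurface $\{\phi:h^\phi(\rho)=1\}$ of a relatively Anosov group is $C^1$. By Theorem \ref{analytic}, it is analytic.

The closest predecessor of Theorem \ref{null} is due to Sambarino \cite{Sam}. He proved independence results for lengths and their variations at Zariski dense points, for roots of multiplicity one. He also classified the degenerate vectors of all pressure forms on Hitchin components of closed surfaces, in types $\mathsf A$, $\mathsf B$, $\mathsf C$, $\mathsf D$ and $\mathsf G$. For closed surfaces, Proposition \ref{blocks} is his result, and the path metric statement also appears in \cite{Sam}. The lines $\R q_e$ are his Kostant lines.

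Several ideas below are borrowed. Dussaule \cite{Dussaule2} applied thermodynamic formalism to his automaton in order to study random walks. Our choice of a component of the automaton adapts arguments for hyperbolic groups, see Cantrell \cite{Cantrell}. Lemma \ref{cone} is a form of Ruelle's cone argument \cite{Ruelle}. Expanding lengths of long words to eliminate the variation of entropy is the strategy of \cite[Sec.~9]{BCLS}. Viewing a tangent vector as an affine action and passing to its Zariski closure is taken from Ghosh \cite{Ghosh} and Sambarino \cite{Sam}.

\section{Background}

\subsection{Linear algebra}
For each $\alpha\in\theta$, fix an irreducible algebraic representation $\Phi_\alpha:\mathsf G\to\mathsf{SL}(d_\alpha,\R)$ whose highest restricted weight $\chi_\alpha$ is a positive multiple of $\omega_\alpha$ and has multiplicity one (see \cite[Sec.~3]{GGKW}). For a suitable Euclidean norm, $\log\|\Phi_\alpha(g)\|=\chi_\alpha(\kappa(g))$, and the logarithm of the spectral radius of $\Phi_\alpha(g)$ is $\chi_\alpha(\nu(g))$. We write
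$$\phi=\sum_{\alpha\in\theta}c_\alpha\chi_\alpha,\qquad\rho^\alpha=\Phi_\alpha\circ\rho,\qquad L_\rho(\gamma)=\phi(\kappa(\rho(\gamma)))=\sum_\alpha c_\alpha\log\|\rho^\alpha(\gamma)\|.$$
The superscript $\phi$ will usually be omitted. If $A$ is a proximal matrix, $\Pi(A)$ denotes the spectral projection onto its top eigenline.

\subsection{Relatively hyperbolic groups}
Fix a finite symmetric generating set $S$ which contains generators of each $P\in\mathcal P$. Let $X\supset\Gamma$ be the associated Groves--Manning cusp space \cite{GM}. It is a proper Gromov hyperbolic graph with boundary $\partial\Gamma$. We write $d_X$ for its metric and $(\cdot|\cdot)$ for the Gromov product based at $1$.

Let $|\cdot|$ be the word length for the generating set $\mathcal S=S\cup\bigcup_{P\in\mathcal P}P$, and call its geodesics \emph{relative geodesics}. The points of $\Gamma$ along a path in $X$ differ successively by elements of $\mathcal S$, so $|\gamma|\le d_X(1,\gamma)$. The next lemma is well known, and the Appendix contains a proof.

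\begin{lemma}\label{fellow}
Let $g_0,\dots,g_n$ be a relative geodesic and let $c$ be a geodesic in $X$ from $g_0$ to $g_n$. Each $g_i$ lies within a uniform distance $R_0$ of $c$. Each element of $\Gamma$ within distance $R$ of $c$ lies within distance $R'$ of some $g_i$, where $R'$ depends only on $R$.
\end{lemma}

Applying this to initial segments gives
\begin{equation}\label{order}
d_X(1,g_j)\ge d_X(1,g_i)-R_0\qquad\text{if $g_0=1$ and $i\le j$.}
\end{equation}

\begin{theorem}[Dussaule {\cite[Thm.~4.2]{Dussaule}}]\label{automaton}
There is a directed graph with finitely many vertices, whose edges are labelled by elements of $\mathcal S$, and a vertex $v_*$ from which every vertex can be reached, with the following properties. The labels along any path spell a relative geodesic. Taking the product of the labels is a bijection from the paths starting at $v_*$ to $\Gamma$.
\end{theorem}

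\subsection{Relatively Anosov representations}\label{s:anosov}
A representation $\rho:\Gamma\to\mathsf G$ is \emph{relatively $P_\theta$-Anosov} if there is a continuous equivariant map $\xi:\partial\Gamma\to\mathsf G/P_\theta$ with two properties. It sends distinct points to transverse flags. If $\gamma_n\to x$ and $\gamma_n^{-1}\to y$, then $\rho(\gamma_n)F\to\xi(x)$ for every flag $F$ transverse to $\xi(y)$. See \cite{ZZ,CZZ2}.

The flag $\xi(x)$ determines a line $\xi^\alpha(x)$ and a hyperplane $\xi_*^\alpha(x)$ in $\R^{d_\alpha}$, and $\xi^\alpha(x)\not\subset\xi^\alpha_*(y)$ when $x\ne y$. If $\gamma_n\to x$ and $\gamma_n^{-1}\to y$, every limit of $\rho^\alpha(\gamma_n)/\|\rho^\alpha(\gamma_n)\|$ has image $\xi^\alpha(x)$ and kernel $\xi_*^\alpha(y)$. If $\gamma$ is hyperbolic, then $\rho^\alpha(\gamma)$ is proximal, with attracting line $\xi^\alpha(\gamma^+)$ and repelling hyperplane $\xi^\alpha_*(\gamma^-)$.

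\begin{theorem}[Zhu--Zimmer {\cite[Thm.~1.7]{ZZ}}, Canary--Zhang--Zimmer {\cite[Thms.~1.3, 1.6, 1.11]{CZZ2}}]\label{gap}
Let $\rho$ be relatively $P_\theta$-Anosov and let $\phi$ be positive for $\rho$.
\begin{enumerate}
\item Each $\log\|\rho^\alpha(\gamma)\|$, and hence $L_\rho(\gamma)$, is comparable to $d_X(1,\gamma)$ up to additive and multiplicative constants.
\item The critical exponent $\delta(\rho)$ of $\sum_{\gamma\in\Gamma}e^{-sL_\rho(\gamma)}$ is finite. It is strictly larger than the critical exponent of the sum over any $P\in\mathcal P$.
\end{enumerate}
\end{theorem}

In particular, $\ell_\gamma(\rho)$ is comparable to the stable translation length of $\gamma$ on $X$, and it vanishes unless $\gamma$ is hyperbolic. Also $\delta(\rho)>0$, since $\Gamma$ has exponential growth.

\begin{lemma}\label{mult}
For each $R$ there is $c>0$ so that $\|\rho^\alpha(gg')\|\ge c\|\rho^\alpha(g)\|\|\rho^\alpha(g')\|$ whenever $(g^{-1}|g')\le R$. This applies, with $R=R_0$, whenever $|gg'|=|g|+|g'|$.
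\end{lemma}

\begin{proof}
A sequence of counterexamples has a subsequence with $g_n^{-1}\to y$ and $g_n'\to x$ in $\partial\Gamma$, and $x\ne y$. The normalized matrices subconverge to a matrix with kernel $\xi_*^\alpha(y)$ and a matrix with image $\xi^\alpha(x)$. Their product is non-zero, which is a contradiction. The last sentence follows from Lemma \ref{fellow}.
\end{proof}

An analytic family $W$ is \emph{cusp-bounded} if, around each $\rho_0\in W$, it extends holomorphically to a ball $\Omega$ in complexified local coordinates so that, for some $C$,
\begin{equation}\label{cuspbounded}
\|\rho_z^\alpha(p)\|\le C\|\rho_0^\alpha(p)\|\qquad\text{for all }z\in\Omega,\ \alpha\in\theta,\ P\in\mathcal P,\ p\in P.
\end{equation}

Suppose that the conjugacy class of $\rho|_P$ is locally constant. Orbits of real algebraic actions are embedded analytic submanifolds, so locally $\rho_z|_P=g_z\rho_0|_Pg_z^{-1}$ with $g_z$ analytic. This gives \eqref{cuspbounded}. For a torsion-free Kleinian group, $\rho_z^\alpha(p)$ is a polynomial in $p\in P\cong\Z^j$ with holomorphic coefficients. Its degree is at most a number $k_\alpha$ for which $\|\rho_0^\alpha(p)\|\asymp1+\|p\|^{k_\alpha}$, so \eqref{cuspbounded} holds again.

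\subsection{Thermodynamic Formalism}
Consider a strongly connected, aperiodic directed graph with finitely many vertices and countable edge set $\mathcal A$. Let $(\Sigma^+,\sigma)$ be the shift on its infinite paths. This shift is topologically mixing and has the big images and pre-images property. We write $[\mathbf a]$ for the cylinder of a finite path $\mathbf a$, and $S_nf=\sum_{i<n}f\circ\sigma^i$. The \emph{periods} of $f$ are the sums $S_nf(x)$ with $\sigma^nx=x$.

Call $f$ \emph{Lipschitz} if $|f(x)-f(y)|\le C2^{-n}$ whenever $x$ and $y$ share their first $n\ge1$ letters. Let $\mathcal B$ be the Banach space of bounded complex Lipschitz functions.

\begin{theorem}[Mauldin--Urba\'nski {\cite[Ch.~2]{MU}}, Sarig \cite{Sarig}]\label{RPF}
Suppose that $g$ is real and Lipschitz and that $\sum_{a\in\mathcal A}\sup_{[a]}e^g<\infty$. Then the pressure
$$\Pres(g)=\lim_{n\to\infty}\frac1n\log\sum_{\mathbf a=a_1\cdots a_n}\sup_{[\mathbf a]}e^{S_ng}=\lim_{n\to\infty}\frac1n\log\sum_{\sigma^nx=x}e^{S_ng(x)}$$
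is finite. The operator $\mathcal L_gf(x)=\sum_{\sigma y=x}e^{g(y)}f(y)$ on $\mathcal B$ has $e^{\Pres(g)}$ as a simple eigenvalue, with an eigenfunction bounded between positive constants. The rest of its spectrum lies in a smaller disc. The normalized product of the eigenfunction and the eigenmeasure is an invariant probability measure $m_g$, and $m_g[x_1\cdots x_n]\asymp e^{S_ng(x)-n\Pres(g)}$.
\end{theorem}

Fix a weight $r:\mathcal A\to[1,\infty)$. Let $\mathcal E$ be the Banach space of real Lipschitz functions with $|f(x)|\le Cr(x_1)$. Let $\mathcal N\subset\mathcal E$ be the subspace of functions whose periods all vanish. Let $\mathcal U\subset\mathcal E$ be the open convex set of those $g$ for which $\sum_a e^{\epsilon r(a)}\sup_{[a]}e^{g}<\infty$ for some $\epsilon>0$.

\begin{lemma}\label{calculus}
The pressure is analytic on $\mathcal U$. For $g\in\mathcal U$ and $f\in\mathcal E$:
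\begin{enumerate}
\item $\D\Pres_g(f)=\int f\,dm_g$, and this is non-negative if all periods of $f$ are.
\item $\D\Pres_g$ and $\D^2\Pres_g$ are unchanged if elements of $\mathcal N$ are added to their arguments.
\item $\D^2\Pres_g(f,f)\ge0$. If $\int f\,dm_g=0$, equality holds if and only if $f\in\mathcal N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\mathcal L_g(f^k\,\cdot)$ has norm at most $C^{k+1}k!\|f\|^k$, because $r^k\le k!\epsilon^{-k}e^{\epsilon r}$. So $g\mapsto\mathcal L_g$ is analytic. Perturbation theory for a simple isolated eigenvalue gives analyticity of the pressure and the formula in (1). The pressure depends monotonically on the periods and on nothing else. This gives the rest of (1), and (2).

For (3), normalize $g$ by a constant and a bounded coboundary so that $\mathcal L_g1=1$, and subtract a constant from $f$ so that $\int f\,dm_g=0$. Then $\mathcal L_gf\in\mathcal B$, and $b=\sum_{n\ge1}\mathcal L_g^nf$ converges in $\mathcal B$. The function $f'=f+b-b\circ\sigma$ satisfies $\mathcal L_gf'=0$. Hence $\mathcal L_{g+tf'}1=1+\frac{t^2}2\mathcal L_g(f'^2)+O(t^3)$, and
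$$\D^2\Pres_g(f,f)=\D^2\Pres_g(f',f')=\int f'^2\,dm_g.$$
Since $m_g$ has full support, this vanishes only if $f'=0$, and then $f\in\mathcal N$. The converse follows from (2).
\end{proof}

\section{A coding for relatively hyperbolic groups}

The graph in Theorem \ref{automaton} need not be strongly connected. We show that one of its components sees the whole group. If edges carry labels $G(a)\in\Gamma$ and $\mathbf a=a_1\cdots a_n$ is a path, we write $G(\mathbf a)=G(a_1)\cdots G(a_n)$.

\begin{proposition}\label{coding}
For arbitrarily large $N$ there is a strongly connected, aperiodic directed graph, with finitely many vertices and countable edge set $\mathcal A$, and a map $G:\mathcal A\to\Gamma$, with the following properties.
\begin{enumerate}
\item $|G(\mathbf a)|=Nn$ for every path $\mathbf a$ with $n$ edges.
\item The map $\mathbf a\mapsto G(\mathbf a)$ is boundedly finite-to-one.
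\item There is a finite set $F$ so that $\Gamma=F\,G(\mathcal W)\,F$, where $\mathcal W$ is the set of closed paths at some fixed vertex.
\item Every hyperbolic element has a positive power conjugate to $G(\mathbf a)$ for some closed path $\mathbf a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal C_1,\dots,\mathcal C_m$ be the strongly connected components of Dussaule's graph, where a vertex lying on no cycle counts as a component. Let $\Gamma_j\ni1$ be the set of products along paths in $\mathcal C_j$. We claim that $\Gamma=F\Gamma_jF$ for some $j$ and some finite $F$.

Choose hyperbolic elements $b_1,b_2,b_3$ with pairwise disjoint fixed sets. There is $C$ so that, for all $g,g'\in\Gamma$, some $i$ satisfies $(g^{-1}|b_i^n)\le C$ and $(b_i^{-n}|g')\le C$ for all $n\ge0$. Indeed, if $C$ is large, each of the two conditions excludes at most one $i$.

Suppose that the claim fails. Let $F$ be the set of elements within a large distance $T$ of $1$, and choose $g_j\notin F\Gamma_jF$ for each $j$. Form a product $g$ by running $m$ times through the list $g_1,\dots,g_m$. Between consecutive terms, insert a factor $b_i^n\notin F$ with $i$ chosen as above. By the local-to-global principle in $X$, there is $R$, independent of $T$, so that the partial products lie within $R$ of a geodesic $[1,g]$, and each is at least $T-R$ farther from $1$ than the previous one.

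By Lemma \ref{fellow}, the relative geodesic which represents $g$ in Dussaule's graph has a vertex within $R'$ of each partial product. If $T$ is large, \eqref{order} shows that these vertices occur in the same order as the partial products. The path changes component at most $m-1$ times, so it stays in a single $\mathcal C_j$ during one of the $m$ runs. If $T\ge R'$, this gives $g_j\in F\Gamma_jF$, a contradiction. The claim follows.

Write $\mathcal C=\mathcal C_j$. It contains a cycle, since $\Gamma$ is infinite. Let $N$ be a multiple of its period. The new graph has as vertices one cyclic class of $\mathcal C$, and as edges the paths of length $N$ in $\mathcal C$ between them. It is strongly connected and aperiodic, and (1) holds. Two paths with the same initial vertex and the same product coincide, as one sees by prefixing a path from $v_*$. This gives (2). Any path in $\mathcal C$ can be extended at both ends, by paths from a fixed finite list, to a closed path at a fixed vertex whose length is divisible by $N$. This gives (3).

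Let $\gamma$ be hyperbolic and write $\gamma^k=fgf'$, where $f,f'\in F$ and $g$ is the product along a path in $\mathcal C$. By the Morse lemma and Lemma \ref{fellow}, for $0\le i\le k$ we have $f^{-1}\gamma^i=g_ie_i$, where $g_i$ is the product along an initial segment of this path and $e_i$ lies in a finite set independent of $k$. If $k$ is large, there are $i<i'$, as far apart as we like, so that $e_i=e_{i'}$ and the two initial segments end at the same vertex. By \eqref{order}, the segment for $i$ is the shorter one. The path between them is closed and has product $e_i\gamma^{i'-i}e_i^{-1}$. A cyclic permutation of its $N$-th power is a closed path in the new graph. This proves (4).
\end{proof}

From now on we use the weight $r(a)=d_X(1,G(a))$.

\section{Entropy, intersection and the pressure form}

\subsection{Roof functions}
The next lemma applies to any graph as in Theorem \ref{RPF}. We extend the Euclidean inner product bilinearly to $\C^D$.

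\begin{lemma}\label{cone}
Let $0<c\le1$ and $\epsilon=c^2/40$. Let $u_a,v_a\in\R^D$ be unit vectors with $|\langle v_a,u_b\rangle|\ge c$ whenever $ab$ is a path. Let $\mathcal O$ be the open ball of radius $\epsilon$ about $(u_av_a^T)_{a\in\mathcal A}$ in $\ell^\infty(\mathcal A,M_D(\C))$. There is a holomorphic map $B\mapsto\psi_B$ from $\mathcal O$ to $\mathcal B$ so that, if $B$ is real, then $\psi_B$ is real and
$$\big|S_n\psi_B(x)-\log\|B_{x_1}\cdots B_{x_n}\|\big|\le C$$
for all $n$ and $x$. The constant $C$ and the norm of $\psi_B$ are bounded in terms of $c$.
\end{lemma}

\begin{proof}
Let $D_a=\{y\in\C^D:\langle u_a,y\rangle=1,\ \|y-u_a\|\le c/4\}$. If $ab$ is a path and $y\in D_b$, put $\mu_a(y)=\langle u_a,B_ay\rangle$. Then $|\mu_a(y)-\langle v_a,u_b\rangle|\le c/4+2\epsilon\le c/2$. Let $\pi_a$ be the orthogonal projection to $u_a^\perp$, and set
$$T_a(y)=\frac{B_ay}{\mu_a(y)}=u_a+\frac{\pi_a(B_a-u_av_a^T)y}{\mu_a(y)}.$$
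Then $\|T_a(y)-u_a\|\le4\epsilon/c\le c/4$, so $T_a$ maps $D_b$ into $D_a$. Its Lipschitz constant is at most $18\epsilon/c^2<1/2$.

It follows that $Y(x)=\lim_nT_{x_1}\circ\cdots\circ T_{x_n}(u_{x_{n+1}})$ exists, is uniformly Lipschitz in $x$, and is holomorphic in $B$. Define
$$\psi_B(x)=\log\big(\operatorname{sgn}\langle v_{x_1},u_{x_2}\rangle\cdot\mu_{x_1}(Y(\sigma x))\big).$$
The argument of the logarithm has real part at least $c/2$ and modulus at most $2$. So $\psi_B$ is bounded in $\mathcal B$. It is holomorphic in $B$ for each $x$, and hence holomorphic as a map to $\mathcal B$.

Let $B$ and $y_n\in D_{x_{n+1}}$ be real, and put $y_{i-1}=T_{x_i}(y_i)$. Then $B_{x_1}\cdots B_{x_n}y_n=\big(\prod_i\mu_{x_i}(y_i)\big)y_0$ and $\|y_i-Y(\sigma^ix)\|\le2^{i-n}$. Therefore $\log\|B_{x_1}\cdots B_{x_n}y_n\|=S_n\psi_B(x)+O(1)$. Every real unit vector is a combination, with bounded coefficients, of two real points of $D_{x_{n+1}}$. The estimate follows.
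\end{proof}

\begin{proposition}\label{roof}
Let $W$ be cusp-bounded and let $\rho_0\in W$. For every coding in Proposition \ref{coding} with $N$ large enough, there is an analytic map $\rho\mapsto\tau_\rho\in\mathcal E$, defined near $\rho_0$ and linear in $\phi$, so that
\begin{equation}\label{birkhoff}
|S_n\tau_\rho(x)-L_\rho(G(x_1\cdots x_n))|\le C
\end{equation}
for all $n$ and $x$. The period of $\tau_\rho$ along a closed path $\mathbf a$ is $\ell_{G(\mathbf a)}(\rho)$.
\end{proposition}

\begin{proof}
Fix $\alpha$, and put $B_a^\alpha(z)=\rho_z^\alpha(G(a))/\|\rho_0^\alpha(G(a))\|$. By Lemma \ref{mult}, there is $c>0$, independent of $N$, so that $\|B_a^\alpha(0)B_b^\alpha(0)\|\ge2c$ whenever $ab$ is a path. As $N\to\infty$, the elements $G(a)$ leave every finite set. So, for large $N$, each $B^\alpha_a(0)$ is within $c^2/80$ of a matrix $u_av_a^T$ with $u_a,v_a$ unit vectors. It follows that $|\langle v_a,u_b\rangle|\ge c$.

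Write $G(a)=s_1\cdots s_N$ with $s_i\in\mathcal S$. After shrinking $\Omega$, \eqref{cuspbounded} holds for all elements of $\mathcal S$. Together with Lemma \ref{mult}, it gives
$$\|\rho_z^\alpha(G(a))\|\le C^N\prod_i\|\rho_0^\alpha(s_i)\|\le C'\|\rho_0^\alpha(G(a))\|,$$
where $C'$ depends on $N$ but not on $a$ or $z$. Thus $z\mapsto B^\alpha(z)$ is a bounded holomorphic map to $\ell^\infty$, and it takes values in $\mathcal O$ when $z$ is small. Set
$$\tau_{\rho_z}(x)=L_{\rho_0}(G(x_1))+\sum_\alpha c_\alpha\psi_{B^\alpha(z)}(x).$$
This lies in $\mathcal E$ by Theorem \ref{gap}, and \eqref{birkhoff} follows from Lemma \ref{cone}. Applying \eqref{birkhoff} to powers of a closed path gives the periods.
\end{proof}

\subsection{Analyticity}
\begin{proof}[Proof of Theorem \ref{analytic}]
We work near a pair of points of $W$, with one coding which serves for both. Let $g$ be a linear combination of $\tau_\rho$ and $\tau_\eta$, and let $L$ be the same combination of $L_\rho$ and $L_\eta$. Multiplying $\gamma$ on either side by an element of a finite set changes $L(\gamma)$ by a bounded amount. So \eqref{birkhoff} and parts (2) and (3) of Proposition \ref{coding} show that, if $g\in\mathcal U$,
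\begin{equation}\label{series}
\sum_{\gamma\in\Gamma}e^{L(\gamma)}\ \text{ converges if }\Pres(g)<0\text{ and diverges if }\Pres(g)>0.
\end{equation}

\smallskip\noindent\emph{The critical exponent.}
By Lemma \ref{mult},
$$\sum_{a\in\mathcal A}e^{-sL_\rho(G(a))}\le C\Big(\sum_{p\in\mathcal S}e^{-sL_\rho(p)}\Big)^N.$$
By Theorem \ref{gap}, the right side is finite for some $s<\delta(\rho)$, and $r\le C\tau_\rho+C$. Hence $-\delta(\rho)\tau_\rho\in\mathcal U$, and \eqref{series} forces $\Pres(-\delta(\rho)\tau_\rho)=0$.

Theorem \ref{gap} and \eqref{birkhoff} give $S_n\tau_\rho\ge cn-C$ with $c>0$. So $\frac{d}{ds}\Pres(-s\tau_\rho)<0$ wherever $-s\tau_\rho\in\mathcal U$, and by \eqref{series} any zero of this function equals $\delta(\rho)$. The Implicit Function Theorem shows that $\delta$ is analytic in $(\rho,\phi)$. Put $g_\rho=-\delta(\rho)\tau_\rho$ and $m_\rho=m_{g_\rho}$.

\smallskip\noindent\emph{The entropy equals $\delta$.}
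An axis of a hyperbolic element is not contained in a horoball, so it meets $\Gamma$. Hence every hyperbolic conjugacy class contains an element $\gamma$ with an axis through $1$. For such elements, $(\gamma^{-n}|\gamma)$ is uniformly bounded for $n\ge1$. Lemma \ref{mult} then gives
\begin{equation}\label{rep}
|\ell_\gamma(\rho)-L_\rho(\gamma)|\le C,\qquad|\ell_\gamma(\eta)-L_\eta(\gamma)|\le C.
\end{equation}
So $\limsup\frac1T\log\#R_T(\rho)\le\delta(\rho)$.

For the lower bound, let $\mathcal W_T$ be the set of $\mathbf a\in\mathcal W$ with $\ell_{G(\mathbf a)}(\rho)\le T$. By Proposition \ref{coding}(3) and \eqref{birkhoff}, $\limsup\frac1T\log\#\mathcal W_T\ge\delta(\rho)$. Periods are additive under concatenation in $\mathcal W$, up to an error $C$, and paths in $\mathcal W_T$ have $O(T)$ edges. Given $s<\delta(\rho)$, we can therefore find $T_0$ and at least $e^{s(T_0+C)}$ paths in $\mathcal W_{T_0}$ with a common number of edges. Concatenating them shows that $\liminf\frac1T\log\#\mathcal W_T\ge s$.

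If $\mathbf a\in\mathcal W_T$ is non-empty, then $G(\mathbf a)$ is hyperbolic by Proposition \ref{coding}(1). By Lemma \ref{fellow}, it has an axis passing uniformly close to $1$. A conjugacy class of translation length $O(T)$ contains only $O(T)$ such elements. Hence $\#R_T(\rho)\ge\#\mathcal W_T/(CT)$ for large $T$. So $h(\rho)$ exists and equals $\delta(\rho)$.

\smallskip\noindent\emph{The intersection.}
Let
$$I=\frac{\int\tau_\eta\,dm_\rho}{\int\tau_\rho\,dm_\rho}=\frac{\D\Pres_{g_\rho}(\tau_\eta)}{\D\Pres_{g_\rho}(\tau_\rho)},$$
which is analytic in $(\rho,\eta,\phi)$. For $\epsilon>0$ and either sign, $f=\pm(\tau_\eta-I\tau_\rho)-\epsilon\tau_\rho$ has negative integral. So there are $b>0$ and $0<s<h(\rho)$ with $-s\tau_\rho+bf\in\mathcal U$ and $\Pres(-s\tau_\rho+bf)<0$. By \eqref{series} and \eqref{rep}, only $O(e^{sT})$ classes in $R_T(\rho)$ satisfy $\pm(\ell_\gamma(\eta)/\ell_\gamma(\rho)-I)\ge\epsilon$. The ratios $\ell_\gamma(\eta)/\ell_\gamma(\rho)$ are bounded, so $I^\phi(\rho,\eta)$ exists and equals $I$. Thus
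\begin{equation}\label{J}
J^\phi(\rho,\eta)=\int g_\eta\,dm_\rho\Big/\int g_\rho\,dm_\rho.
\end{equation}

The convex function $t\mapsto\Pres((1-t)g_\rho+tg_\eta)$ vanishes at $0$ and $1$. Its derivative at $0$, which is $\int(g_\eta-g_\rho)\,dm_\rho$, is therefore non-positive. Since $\int g_\rho\,dm_\rho<0$, we get $J^\phi\ge1$. Equality holds exactly when the function vanishes on $[0,1]$. By Lemma \ref{calculus}, this means that $g_\eta-g_\rho\in\mathcal N$. By Proposition \ref{coding}(4), it is equivalent to equality of all the normalized lengths.
\end{proof}

Differentiate $\Pres(g_\rho)=0$ twice along a path tangent to $\vec v$, and use \eqref{J}. With $\dot g=\D_{\vec v}g_\rho$, we obtain
\begin{equation}\label{variance}
\int\dot g\,dm_\rho=0,\qquad\PP^\phi(\vec v,\vec v)=\frac{\D^2\Pres_{g_\rho}(\dot g,\dot g)}{-\int g_\rho\,dm_\rho}.
\end{equation}
Lemma \ref{calculus}(3) and Proposition \ref{coding}(4) now give the usual degeneracy criterion.

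\begin{corollary}\label{criterion}
$\PP^\phi(\vec v,\vec v)=0$ if and only if $\D_{\vec v}(h\ell_\gamma)=0$ for all $\gamma\in\Gamma$.
\end{corollary}

\section{Degenerate vectors}

\subsection{Lengths cannot vary proportionally}
Let $\Lambda$ be a finitely generated torsion-free subgroup of $\C^\times$. Let $\mathcal R$ be the algebra of functions on $\Z$ spanned by the functions $n\mapsto n^j\mu^n$ with $j\ge0$ and $\mu\in\Lambda$. These functions are linearly independent. If $f\in\mathcal R$ is non-zero, then $\limsup_{n\to+\infty}|f(n)|^{1/n}$ is the largest $|\mu|$ occurring in $f$, as one sees from the poles of $\sum_{n\ge0} f(n)z^n$.

\begin{lemma}\label{exppoly}
Let $f_1,\dots,f_k,g_1,\dots,g_k\in\mathcal R$ and $c_1,\dots,c_k\in\R$. Suppose that $f_i(n)=b_i\lambda_i^n(1+e_i(n))$ is real, where $b_i\ne0$ and $\lambda_i\in\Lambda$ are real and $e_i(n)\to0$ exponentially as $n\to+\infty$. Suppose that, for some $K\ne0$ and all large $n$,
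$$\sum_ic_i\frac{g_i(n)}{f_i(n)}=K\sum_ic_i\log|f_i(n)|.$$
Then $\sum_ic_i\log|f_i(n)|$ is an affine function of $n$ on the set of all integers at which no $f_i$ vanishes.
\end{lemma}

\begin{proof}
Since $\Lambda$ is free abelian, there is a branch of the logarithm on $\Lambda$ which is a homomorphism. Use it to extend the elements of $\mathcal R$ to entire functions. This extension respects products, and its image is closed under differentiation. For large real $x$, put
$$F(x)=\sum_ic_i\frac{g_i(x)}{f_i(x)}-K\sum_ic_i\big(\log|b_i|+x\log|\lambda_i|+\log(1+e_i(x))\big).$$
Then $F$ vanishes at all large integers.

Fix $M$. Truncating the power series of $(1+e_i)^{-1}$ and $\log(1+e_i)$ gives $F_M\in\mathcal R$ so that $F-F_M$ and its derivative are $O(e^{-Mx})$. Then $F_M(n)=O(e^{-Mn})$, so every $\mu$ occurring in $F_M$ has $|\mu|\le e^{-M}$. Hence $F'(n)=O(e^{-(M-1)n})$. This holds for all $M$, and $F'\prod_if_i^2$ belongs to $\mathcal R$, so $F'=0$. We obtain an identity of meromorphic functions on $\C$,
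$$\Big(\sum_ic_i\frac{g_i}{f_i}\Big)'=K\sum_ic_i\frac{f_i'}{f_i}+\text{constant}.$$

A derivative has no residues, so $\sum_ic_i\operatorname{ord}_z(f_i)=0$ for every $z\in\C$. This is a linear system with integer coefficients, so $(c_i)$ is a real combination of integer solutions $(k_i)$. For an integer solution, $\prod_if_i^{k_i}$ is a quotient of two entire functions of exponential type with the same zeros. By Hadamard's factorization theorem, it equals $e^{az+b}$. So $\sum_ik_i\log|f_i(n)|$ is affine, and the lemma follows.
\end{proof}

\begin{proposition}\label{K}
If $\vec v\in T_\rho W$ and $\D_{\vec v}\ell_\gamma=K\ell_\gamma(\rho)$ for all $\gamma\in\Gamma$, then $K=0$.
\end{proposition}

\begin{proof}
Let $\rho_t$ be an analytic path tangent to $\vec v$. Choose hyperbolic elements $\gamma$ and $\beta$ with disjoint fixed sets. After replacing $\gamma$ by a power, the eigenvalues of the matrices $\rho^\alpha(\gamma)$ generate a torsion-free group $\Lambda$. Put
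$$f_\alpha(n,t)=\tr\big(\rho_t^\alpha(\gamma)^n\,\Pi(\rho_t^\alpha(\beta))\big),\qquad f_\alpha(n)=f_\alpha(n,0),\qquad g_\alpha(n)=\partial_tf_\alpha(n,0).$$
Let $A=\rho^\alpha(\gamma)$ and $\dot A=\partial_t\rho^\alpha_t(\gamma)|_{t=0}$. Both $f_\alpha$ and $g_\alpha$ are linear in the entries of $\left(\begin{smallmatrix}A&\dot A\\0&A\end{smallmatrix}\right)^n$, so they belong to $\mathcal R$.

By transversality, $\tr\big(\Pi(A^{\pm1})\Pi(\rho^\alpha(\beta))\big)\ne0$. So $f_\alpha$ has the form required in Lemma \ref{exppoly}, it does not vanish for large $|n|$, and
\begin{equation}\label{slopes}
\frac1n\sum_\alpha c_\alpha\log|f_\alpha(n)|\longrightarrow
\begin{cases}\ell_\gamma(\rho)>0&\text{as }n\to+\infty,\\-\ell_{\gamma^{-1}}(\rho)<0&\text{as }n\to-\infty.\end{cases}
\end{equation}

Fix a large $n$, and let $\lambda_t$ be the top eigenvalue of $\rho_t^\alpha(\beta)$. As $m\to\infty$, the matrices $\lambda_t^{-m}\rho_t^\alpha(\gamma^n\beta^m)$ converge, uniformly for small complex $t$, to a rank one matrix with non-zero trace $f_\alpha(n,t)$. Their top eigenvalues therefore converge to $f_\alpha(n,t)$, together with their derivatives in $t$. So
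$$\ell_{\gamma^n\beta^m}(\rho_t)-m\,\ell_\beta(\rho_t)\longrightarrow\sum_\alpha c_\alpha\log|f_\alpha(n,t)|,$$
and the derivatives at $t=0$ converge as well. The hypothesis passes to the limit and gives $\sum c_\alpha g_\alpha(n)/f_\alpha(n)=K\sum c_\alpha\log|f_\alpha(n)|$. If $K\ne0$, Lemma \ref{exppoly} says that the two limits in \eqref{slopes} are equal, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{null}(1)]
If $\vec v$ is degenerate, Corollary \ref{criterion} gives $\D_{\vec v}\ell_\gamma=K\ell_\gamma$ with $K=-\D_{\vec v}h/h$. By Proposition \ref{K}, $K=0$. Conversely, if every $\D_{\vec v}\ell_\gamma$ vanishes, then $\D_{\vec v}\tau_\rho\in\mathcal N$. The first equation in \eqref{variance} then gives $\D_{\vec v}h=0$, and Corollary \ref{criterion} applies.
\end{proof}

\subsection{The null space}
Let $\Pi^\alpha_{x,y}$ be the projection onto $\xi^\alpha(x)$ with kernel $\xi^\alpha_*(y)$. Then
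\begin{equation}\label{phixy}
\phi_{x,y}(Y)=\sum_\alpha c_\alpha\tr\big(\Pi^\alpha_{x,y}\,d\Phi_\alpha(Y)\big).
\end{equation}
Indeed, for the standard pair of flags, the trace equals $\chi_\alpha$ on $\mathfrak a$, and it vanishes on the root spaces and on the compact part of the centralizer of $\mathfrak a$. In particular, $\phi_{x,y}$ is well defined and continuous in $(x,y)$. The formula for the first variation of a simple eigenvalue gives, for hyperbolic $\gamma$,
\begin{equation}\label{margulis}
\D_{\vec v}\ell_\gamma=\phi_{\gamma^+,\gamma^-}(u_{\vec v}(\gamma)).
\end{equation}
The right side vanishes on coboundaries, since $\phi_{\gamma^+,\gamma^-}$ is $\Ad\rho(\gamma)$-invariant.

\begin{proof}[Proof of Theorem \ref{null}(2)]
If $u=u_{\vec v}$ is cohomologous to a cocycle with values in $\mathfrak n_\rho^\phi$, then $\vec v$ is degenerate by \eqref{margulis} and part (1).

Suppose that $\vec v$ is degenerate. Let $\mathbf H$ be the Zariski closure of $\rho(\Gamma)$. The map $\hat\rho(\gamma)=(u(\gamma),\rho(\gamma))$ is a homomorphism to $\mathfrak g\rtimes\mathbf H$. Let $\hat{\mathbf H}$ be the Zariski closure of its image. Then $\hat{\mathbf H}$ maps onto $\mathbf H$, and the kernel is the complexification of an invariant subspace $V\subset\mathfrak g$. So $u$ modulo $V$ extends to an algebraic cocycle on $\mathbf H$. Since $\mathbf H$ is reductive, this cocycle is a coboundary. After subtracting a real coboundary from $u$, we may assume that $u$ takes values in $V$ and that $\hat{\mathbf H}=V\rtimes\mathbf H$. It remains to show that $V\subset\mathfrak n^\phi_\rho$.

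If not, there are disjoint non-empty open sets $U^\pm\subset\partial\Gamma$ so that $\phi_{x,y}|_V\ne0$ for all $(x,y)\in U^+\times U^-$. Let $\Gamma'$ be the set of hyperbolic elements with $\gamma^\pm\in U^\pm$. For $g\in\mathbf H(\R)\cap\mathsf G$ with every $\Phi_\alpha(g)$ proximal, define $\phi_g$ by \eqref{phixy}, using the projections $\Pi(\Phi_\alpha(g))$. The set
$$Z=\{(Y,g):Y\in V,\ \phi_g|_V\ne0,\ \phi_g(Y)=0\}$$
is semi-algebraic, and its non-empty fibers over $\mathbf H(\R)$ are hyperplanes in $V$. So $Z$, and hence its Zariski closure, has dimension less than $\dim\hat{\mathbf H}$. By \eqref{margulis} and part (1), $\hat\rho(\Gamma')\subset Z$.

The action on $\partial\Gamma$ is minimal, so there is a finite symmetric set $F$ with $FU^+=FU^-=\partial\Gamma$. Suppose that $\gamma_n\to x$ and $\gamma_n^{-1}\to y$. Choose $f,f'\in F$ with $fx\in U^+$ and $f'^{-1}y\in U^-$. Then $f\gamma_nf'\in\Gamma'$ for all large $n$. By compactness, $F\Gamma'F$ contains all but finitely many elements of $\Gamma$. So $\hat\rho(\Gamma)$ lies in the union of a finite set and finitely many translates of $Z$. This contradicts its Zariski density in $\hat{\mathbf H}$.
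\end{proof}

\begin{proof}[Proof of Corollary \ref{riemannian}]
In both cases the Zariski closure is reductive, so it suffices to show that $\mathfrak n^\phi_\rho=0$. In case (2), $\mathfrak n^\phi_\rho$ is a proper ideal of $\mathfrak g$. In case (1), an element $Y\in\mathfrak n^{\omega_1}_\rho$ maps the line $\xi^1(x)$ into the hyperplane $\xi^{d-1}(y)$ whenever $x\ne y$. By continuity, the same holds when $x=y$. By irreducibility, the lines span $\R^d$ and the hyperplanes intersect in $0$. So $Y=0$.
\end{proof}

\section{The pressure path metric}

In \cite{BCKM}, the path metric is deduced from Lemma 5.2 of that paper, which asserts that non-degeneracy along the strata of a nested family of submanifolds is enough. We do not use that lemma, because it fails for general forms. In cylindrical coordinates on $\R^3$, the analytic form
$$(dz-r^2d\vartheta)^2+r^4(dr^2+r^2d\vartheta^2)$$
is positive definite off the $z$-axis and restricts to $dz^2$ on the axis. Yet the helix $z=r^2\vartheta$ of radius $r$ climbs to height $1$ with length $r$, so $(0,0,0)$ and $(0,0,1)$ are at distance zero. The comparison in Theorem \ref{path} rules out this behavior for pressure forms.

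We use the curve selection lemma \cite{Loj}: a point in the closure of a semianalytic set is the initial point of an analytic arc which lies in the set for all small $t>0$.

\begin{proof}[Proof of Theorem \ref{path}]
Work in local coordinates, on the bundle of Euclidean unit vectors, near a vector $\vec v_0$. Put $Q(\vec v)=\PP^\phi(\vec v,\vec v)$ and $E_\gamma(\vec v)=\D_{\vec v}(h\ell_\gamma)$. The ring of analytic germs at $\vec v_0$ is Noetherian. So the ideal generated by all the $E_\gamma$ is generated by finitely many $E_{\gamma_i}$. Let $E=\sum_iE_{\gamma_i}^2$.

We claim that $Q$ and $E$ vanish to the same order along every analytic arc $\vec v(t)$ with $\vec v(0)=\vec v_0$. Let $g_t=g_{\rho(t)}$, where $\rho(t)$ is the base point of $\vec v(t)$, and expand
$$f_t=\D_{\vec v(t)}g=\sum_jt^jf^{(j)}$$
in $\mathcal E$. If every $f^{(j)}$ lies in $\mathcal N$, then $Q$ and $E$ vanish identically on the arc. Otherwise, let $j$ be the least index with $f^{(j)}\notin\mathcal N$. Then $f_t=t^j\tilde f_t$ modulo $\mathcal N$, where $\tilde f_t$ is analytic and $\tilde f_0=f^{(j)}$.

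By Proposition \ref{coding}(4), each $E_\gamma(\vec v(t))$ is a fixed multiple of a period of $f_t$, and each period arises in this way. So all the $E_\gamma$ vanish to order at least $j$ along the arc, and one of them vanishes to order exactly $j$. The same is then true of the generators, so $E$ has order $2j$.

By \eqref{variance} and Lemma \ref{calculus}(2), $\D\Pres_{g_t}(\tilde f_t)=0$, and $Q(\vec v(t))$ is the product of $t^{2j}\D^2\Pres_{g_t}(\tilde f_t,\tilde f_t)$ and a positive analytic function. By Lemma \ref{calculus}(3), $\D^2\Pres_{g_0}(\tilde f_0,\tilde f_0)>0$. So $Q$ also has order $2j$, which proves the claim.

If $Q$ and $E$ were not comparable near $\vec v_0$, then $(\vec v_0,0)$ would lie in the closure of one of the semianalytic sets
$$\{(\vec v,s):Q(\vec v)<sE(\vec v)\},\qquad\{(\vec v,s):E(\vec v)<sQ(\vec v)\}.$$
Curve selection would then contradict the claim. So $Q\asymp E$ near $\vec v_0$, and every $E_\gamma^2$ is $O(Q)$ there. Cover the unit vectors over $W'$ by finitely many such neighborhoods, and take the union of the corresponding finite sets $\{\gamma_i\}$. This proves the inequality.

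An arc along which all lengths are constant has pressure length zero. Suppose that there is no such non-constant analytic arc. Fix $\rho\in W$ and a closed coordinate ball $W'$ about $\rho$, and let $\Psi=(h\ell_{\gamma_1},\dots,h\ell_{\gamma_k})$. If $\rho$ were not isolated in $\Psi^{-1}(\Psi(\rho))$, curve selection would give a non-constant analytic arc in this fiber. Its tangent vectors would be degenerate, so all lengths would be constant along it by Theorem \ref{null}(1).

So $\rho$ is isolated in its fiber. On the boundary of any sufficiently small ball about $\rho$, we therefore have $\|\Psi-\Psi(\rho)\|\ge\epsilon$ for some $\epsilon>0$. Every path from $\rho$ which leaves this ball has pressure length at least $\epsilon/\sqrt C$. Hence the pseudo-metric is a metric, and each neighborhood of $\rho$ contains a metric ball. Conversely, each metric ball is a neighborhood, since $\PP^\phi$ is continuous.
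\end{proof}

\section{Cusped Hitchin components}

Let $\Gamma$ be a torsion-free, geometrically finite Fuchsian group, and let $\mathcal P$ represent its cusps. Hitchin representations are irreducible and relatively Anosov for the full set of simple roots. They send parabolic elements to regular unipotent elements, and they are stable under small deformations which preserve the conjugacy classes of these elements \cite{CZZ}. Every $\phi\in\Delta$ is positive for them.

The space $\mathcal H_d(\Gamma)$ is an analytic cell \cite[Thm.~1.1]{BCKM}. It is open in the smooth part of the relative character variety, so it is locally parametrized by cusp-bounded families. Its tangent space is the parabolic cohomology $H^1_{\rm par}(\Gamma,\mathfrak{sl}_d)$, which consists of the classes that are trivial on each $P\in\mathcal P$ (see \cite{GHJW}).

Under the standard irreducible copy of $\mathsf{PSL}(2,\R)$, we have $\mathfrak{sl}_d=V_1\oplus\dots\oplus V_{d-1}$, where $V_e$ is irreducible of dimension $2e+1$. Let $V_0$ denote the scalar matrices. The $V_e$ are orthogonal for the trace form, and the $j$-th power of $\mathrm{diag}(d-1,d-3,\dots,1-d)$ lies in $V_0\oplus\dots\oplus V_j$. So $V_e\cap\mathfrak a$ is spanned by the values of the degree $e$ orthogonal polynomial for the counting measure on $\{1,\dots,d\}$. This is the discrete Chebyshev polynomial $q_e$ \cite[Sec.~2.8]{Szego}.

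Sambarino \cite[Thm.~A]{SamZ} showed that the Zariski closure $\mathbf H$ of a Hitchin representation is one of the groups below. After conjugating in $\mathsf{PGL}(d,\R)$, we may assume that it contains the standard $\mathsf{PSL}(2,\R)$. The irreducible $\mathbf H$-submodules of $\mathfrak{sl}_d$ are then the spaces $V_B=\bigoplus_{e\in B}V_e$, where $B$ runs over the following \emph{blocks}.
$$\begin{array}{l|l}
\mathbf H&\text{blocks}\\\hline
\mathsf{PSL}(d,\R)&\{1,\dots,d-1\}\\
\mathsf{PSp}(2n,\R)\text{ or }\mathsf{PSO}(n,n-1),\ d\ge4&\{e\text{ odd}\},\ \{e\text{ even}\}\\
\mathsf G_2,\ d=7&\{1,5\},\ \{3\},\ \{2,4,6\}\\
\mathsf{PSL}(2,\R)&\{1\},\dots,\{d-1\}
\end{array}$$

\begin{proposition}\label{blocks}
If $\rho\in\mathcal H_d(\Gamma)$ and $\phi\in\Delta$, then the null space of $\PP^\phi$ at $\rho$ is the direct sum of the spaces $H^1_{\rm par}(\Gamma,V_B)$, over the blocks $B$ such that $\phi(q_e)=0$ for all $e\in B$.
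\end{proposition}

\begin{proof}
The space $\mathfrak n^\phi_\rho$ is $\mathbf H$-invariant, so it is a sum of some of the $V_B$. For each group in the table, the weights of $\R^d$ are totally ordered on the Weyl chamber of $\mathbf H$. So, if $\gamma$ is hyperbolic, $\rho(\gamma)$ is conjugate in $\mathbf H(\C)$ to a diagonal matrix whose entries decrease in modulus. Hence $\phi_{\gamma^+,\gamma^-}=\hat\phi\circ\Ad(g)$ for some $g\in\mathbf H(\C)$. This functional vanishes on $V_B$ exactly when $\hat\phi$ does, that is, when $\phi(q_e)=0$ for all $e\in B$. The pairs $(\gamma^+,\gamma^-)$ are dense, so this determines $\mathfrak n^\phi_\rho$. Now apply Theorem \ref{null}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{hitchin}]
The vector $q_1$ lies in the open Weyl chamber, so $\phi(q_1)>0$. If no $\phi(q_e)$ vanishes, Proposition \ref{blocks} shows that $\PP^\phi$ is Riemannian.

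Suppose that $\phi(q_e)=0$ for some $e\ge2$. Let $\chi<0$ be the Euler characteristic of $\mathbb H^2/\Gamma$. There are at most $|\chi|+2$ cusps, and at the Fuchsian representation each of them imposes one linear condition on $H^1(\Gamma,V_e)$. So
$$\dim H^1_{\rm par}(\Gamma,V_e)\ge(2e+1)|\chi|-(|\chi|+2)>0,$$
and $\PP^\phi$ is degenerate there. For the first simple root, $\alpha_1(q_e)=q_e(1)-q_e(2)=e(e+1)/(d-1)\ne0$.

For the path metric, it suffices by Theorem \ref{path} to show that only finitely many $\eta\in\mathcal H_d(\Gamma)$ have the same $\phi$-lengths as a given $\rho$. We use a standard argument, compare \cite{DK}. The Zariski closures $\mathbf H_\rho$ and $\mathbf H_\eta$ are simple and adjoint. Suppose that $(\rho,\eta)$ is Zariski dense in their product. By Benoist's theorem \cite{Benoist}, its Jordan projections span the Cartan subspace of the product. This is incompatible with the non-trivial linear relation $\ell_\gamma(\rho)=\ell_\gamma(\eta)$.

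By Goursat's lemma, it follows that $\eta=\iota\circ\rho$ for an algebraic homomorphism $\iota:\mathbf H_\rho\to\mathsf{PGL}(d,\C)$. There are finitely many such $\iota$ up to conjugacy. Hitchin representations have trivial centralizer in $\mathsf{PGL}(d,\C)$, so any element conjugating one to another is real. This leaves finitely many possibilities for $\eta$.
\end{proof}

For example, $\omega_1(q_e)=1$ for all $e$. The Hilbert length $\omega_H(\vec x)=x_1-x_d$ has $\omega_H(q_e)=1-(-1)^e$, so its degenerate vectors are exactly the anti-self-dual ones.

\section{A family with a rotating cusp}

\begin{proof}[Proof of Theorem \ref{example}]
Identify $\partial\mathbb H^4$ with $(\R\times\C)\cup\{\infty\}$, and let $p_t(x,w)=(x+10,e^{it}w)$. Let $b$ be loxodromic, with fixed points $y_+=(0,1)$ and $y_-=(0,2)$, and put $a=b^k$ with $k$ large. Then $a$ pairs two small balls $U_\pm\ni y_\pm$ inside the slab $|x|<5$, and $p_t$ pairs the walls of the slab. By Klein combination, $a$ and $p_t$ freely generate a geometrically finite group, whose maximal parabolic subgroups are the conjugates of $\langle p_t\rangle$. This defines $\rho_t$. We take $\Phi_\alpha$ to be the standard representation and $\phi=\chi_\alpha$, so the entropy $h(t)$ is the usual critical exponent.

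Write $\R^{4,1}=\R^{2,1}\oplus\C$. Let $\Pi$ be the projection to $\C$ and let $\mathsf J=i\Pi$. Then
$$p_t^n=p_0^n+(\cos nt-1)\Pi+(\sin nt)\mathsf J,\qquad\|p_0^n\|\asymp n^2.$$
Each point $y=(x,w)$ has a null lift $\hat y$ with $\C$-component $w$. These lifts are $p_t$-equivariant and satisfy $(\hat y,\hat y')=-\frac12|y-y'|^2$.

Use the full shift on the pairs $(m,n)$ of non-zero integers, with $G(m,n)=a^mp_t^n$ and weight $|m|+\log|n|$. Parts (2) and (3) of Proposition \ref{coding} hold for this coding, by the normal form in a free product. As $k\to\infty$, the matrices $a^m/\|a^m\|$ converge, uniformly in $m$, to rank one matrices proportional to $\hat y_\pm(\hat y_\mp,\cdot)$. Moreover, $|(\hat y,p_0^n\hat y')|\ge50n^2$ for $y,y'\in\{y_\pm\}$. So, for large $k$, we have $\|a^mp_0^n\|\asymp\|a^m\|n^2$, and Lemma \ref{cone} applies to the matrices $a^mp_0^n/\|a^mp_0^n\|$ with $c$ independent of $k$.

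Consider sequences $E=(E_n)$ of real matrices, with norm $\sup_n\|E_n\|/n^2$. For small $E$, Lemma \ref{cone} gives a roof function $\tau_E$ for the matrices $a^m(p_0^n+E_n)$, which is analytic in $E$. Let $h_0=h(0)$. Then $h_0>1/2$ by Theorem \ref{gap}(2). If $k$ is large, then $h_0<1$, because $\sum_{m,n}(\|a^m\|n^2)^{-3/4}\to0$ as $k\to\infty$. As in the proof of Theorem \ref{analytic}, the solution $s=H(E)$ of $\Pres(-s\tau_E)=0$ is analytic near $E=0$, and $h(t)=H\big((p_t^n-p_0^n)_n\big)$.

We estimate the derivative of $H$ in a direction $(e_n\Pi)$, where $0\le e_n\le Cn^2$. Let $\dot\tau$ be the corresponding derivative of $\tau_E$ at $0$. By the first variation formula for a simple eigenvalue, the period of $\dot\tau$ along a closed word $(m_1,n_1)\cdots(m_j,n_j)$ is
$$\sum_{i=1}^je_{n_i}\frac{(\hat y_i,\Pi\hat y_i')}{(\hat y_i,p_0^{n_i}\hat y_i')}.$$
Here $y_i$ is the repelling fixed point of the cyclic permutation ending in $a^{m_i}$, and $y_i'$ is the attracting fixed point of the one beginning with $a^{m_{i+1}}$. Both lie in $U_+\cup U_-$. So the numerators are positive and comparable to $1$, and the denominators are comparable to $-n_i^2$.

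The equilibrium measure $\mu$ of $-h_0\tau_0$ gives mass comparable to $|n|^{-2h_0}$ to the sequences whose first letter has second coordinate $n$. By Lemma \ref{calculus}(1),
\begin{equation}\label{DH}
\D H_0\big((e_n\Pi)\big)=-h_0\frac{\int\dot\tau\,d\mu}{\int\tau_0\,d\mu}\asymp\sum_{n\ne0}e_n|n|^{-2-2h_0},
\end{equation}
with constants independent of $(e_n)$.

Now $(p_t^n-p_0^n)_n=tE'+E''(t)$, where $E'_n=n\mathsf J$ and $E''_n(t)=(\cos nt-1)\Pi+(\sin nt-nt)\mathsf J$. Since $\|E''(t)\|=O(t^2)$, we have $h(t)=H(tE')+\D H_0(E''(t))+O(|t|^3)$. Put
$$e_n(t)=\cos nt-1+\tfrac12n^2t^2\asymp\min\{n^2t^2,n^4t^4\}.$$
Then
$$h(t)+h(-t)=H(tE')+H(-tE')-t^2\,\D H_0\big((n^2\Pi)\big)+2\,\D H_0\big((e_n(t)\Pi)\big)+O(|t|^3).$$
The first three terms on the right are analytic in $t$. By \eqref{DH}, the fourth is comparable to $|t|^{1+2h_0}$. Since $2<1+2h_0<3$, the function $h$ is not $C^3$ near $0$.
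\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{fellow}]
We use two known facts.

First, let $s\in\mathcal S$. An element of $\Gamma$ within distance $R$ of a geodesic $[1,s]$ in $X$ is within a distance of $1$ or $s$ which depends only on $R$. This holds because $[1,s]$ is uniformly close to a path which descends vertically into a horoball, crosses boundedly many edges, and ascends vertically \cite[Sec.~3]{GM}.

Second, every vertex of a relative geodesic lies within bounded $S$-word distance of a vertex of any quasi-geodesic edge path for $\mathcal S$ with the same endpoints. The bound depends only on the quasi-geodesic constants \cite[Prop.~3.15]{Osin}.

Let $y_i$ be a point of $c$ closest to $g_i$. The segments $[y_{i-1},y_i]$ cover $c$. By hyperbolicity, each of them either has bounded length or lies in a uniform neighborhood of $[g_{i-1},g_i]$. By the first fact, each contains a bounded number of points of $\Gamma$. So $c$ contains at most $Cn+1$ points of $\Gamma$.

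The same count applies to every subsegment of $c$ with endpoints in $\Gamma$. Hence the points of $\Gamma$ on $c$ form a uniform quasi-geodesic for $\mathcal S$. By the second fact, each $g_i$ is uniformly close to $c$. It follows that $c$ lies in a uniform neighborhood of $\bigcup_i[g_{i-1},g_i]$, and the first fact gives the remaining assertion.
\end{proof}

\end{document}
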